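\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newproof{pf}{Proof}
\newproof{pot}{Proof of Theorem \ref{thm:res}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sM}{\mathscr{M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{frontmatter}

\title{Arbitrarily Fast Decay of Waves by Passive FSH Lining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast a passive material can absorb the waves in a bounded domain of
$\R^N$, $N\geq2$. Arbitrarily large decay rates were known for a damped string
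and, in higher dimensions, for active nonlocal feedback laws. We prove that an
ordinary material is enough. If a region $D$ satisfies the geometric control
condition, then for every $\alpha>0$ one can choose the density, the
compressibility and the viscous damping in $D$ so that the energy of every
solution is $O(e^{-2\alpha t})$. The coefficients are bounded, scalar and
independent of time and frequency, and the medium outside $D$ remains homogeneous
and lossless. The region may be an arbitrarily thin boundary layer, and the
integral of the damping may be arbitrarily small. The geometric control condition
is also necessary. The construction adapts the lossy high-density (FSH) lining
that Liu and Sun used for near-cloaking.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A vibrating system is called \emph{rapidly stabilizable} if, for each $\alpha>0$,
some device makes the energy of all its motions decay like $e^{-2\alpha t}$.
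Slemrod \cite{Sl} in 1974 and Komornik \cite{Ko} in 1997 showed that exactly
controllable reversible systems have this property. Their devices are active: they
measure the whole state, apply the inverse of a Gramian, and may supply energy. In
practice waves are usually removed by a layer of absorbing material. Rauch and
Taylor \cite{RT} and Bardos, Lebeau and Rauch \cite{BLR} proved that such a layer
gives exponential decay, at some rate, as soon as every ray meets it. This is the
\emph{geometric control condition}.

This paper is about the rates that a passive material can reach. For the equation
$U_{tt}+bU_t-\Delta U=0$, Lebeau \cite{Le} identified the best rate as the smaller
of two numbers; see \cite{KK,Kl} for extensions. One is the least average of $b/2$
along rays, which grows with $b$. The other is the distance from the spectrum to
the imaginary axis, which tends to zero when $b$ is multiplied by a large factor.
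This effect, known as overdamping, has led to many studies of the optimal damping
\cite{AC,AL,CZ,Fr,GYSZ,HH}. The result closest to ours is due to Castro and Cox
\cite{CC}: on the unit interval, the dampings $b=2/(x+1/n)$ give rates that tend
to infinity with $n$ (see also \cite{FHS}). Their argument rests on an explicit
solution in one dimension, and their damping covers the whole string. For $N\geq2$
it has been open, as far as we know, whether a passive material confined to a small
part of the domain can give arbitrarily large rates. Attaching oscillators to the
wall is not an evident remedy, since boundary dynamics can destroy exponential
decay altogether \cite{Be,PV}.

We answer this question affirmatively, under the weakest possible geometric
assumption. Every region satisfying the geometric control condition can be filled
with a regular, isotropic, non-dispersive passive medium so that the whole system,
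this medium included, decays at a prescribed rate. In addition $\int b$ can be as
small as one likes. For comparison, when only a smooth damping is added to the
homogeneous medium, Lebeau's formula and the invariance of the Liouville measure
give $\alpha\leq(2|\Omega|)^{-1}\int b$. We stress that we vary the density and the
compressibility together with the damping. We make no claim about the problem in
which $b$ alone is varied.

The idea comes from cloaking. Kohn, Onofrei, Vogelius and Weinstein \cite{KOVW}
surrounded a cloaked region by a strongly lossy layer. Liu and Sun \cite{LS},
following \cite{LLS}, used instead a lossy layer of very large density. It is a
finite realization of a sound-hard layer, and is called an FSH lining. In their
proof the absorbed energy bounds the field in the layer, this bounds the flux
leaving the layer, and an estimate for the exterior problem closes the argument.
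The outcome does not depend on what the layer encloses. We use both features of
this lining. The large density allows strong absorption without overdamping, so
that only finitely many slow modes remain and none of them has a real eigenvalue.
The independence of the contents allows us to place an elaborate structure inside
the layer while keeping control of high frequencies. In cloaking the contents are
an unknown to be hidden. Here they are designed to cancel the remaining slow modes.

The design uses three further known ideas. Building a stable controller through the
logarithm of a zero-free function goes back to Youla, Bongiorno and Lu \cite{YBL}.
Chains of masses and springs with one damper and a prescribed spectrum come from
classical continued fraction synthesis; see \cite{Ve,Wa}. The approximation of
networks by high-contrast media is in the spirit of \cite{CES}. Two more
ingredients are needed here. We show that chains without slow modes of their own
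approximate the required controller (Lemma~\ref{lem:chain}). We also build an
almost undamped mass whose infinitely many internal vibrations are all strongly
damped (Lemma~\ref{lem:core}).

Section 2 describes the lining and states the main theorem, which is proved in
Section 3. Section 4 supplies three lemmas on the contents that are used in that
proof. Section 5 treats boundary linings and shows that the geometric assumption is
sharp. Section 6 contains some final comments.

\section{Rapid decay with FSH lining}

Let $N\geq2$, and let $\Omega\subset\R^N$ be a bounded connected open set whose
boundary is smooth and has no contact of infinite order with a straight line. A
\emph{regular passive medium} $\{\Omega;\sigma,q,b\}$ consists of real scalar
functions in $L^\infty(\Omega)$, with $\sigma,q$ bounded below by a positive
constant and $b\geq0$. In acoustics $\sigma^{-1}$ is the density and $q$ the
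compressibility. The waves obey
\begin{equation}\label{eq:wave}
qU_{tt}+bU_t-\nabla\cdot(\sigma\nabla U)=0\quad\mbox{in }\Omega,\qquad
U=0\quad\mbox{on }\partial\Omega,
\end{equation}
and have the energy $E(t)=\|(U,U_t)\|^2$, where
\[
\|(u,v)\|^2=\int_\Omega\sigma|\nabla u|^2+q|v|^2\,dx .
\]
With this norm on $H_0^1\times L^2$, the operator
$\cA(u,v)=(v,\,q^{-1}(\nabla\cdot(\sigma\nabla u)-bv))$ has compact resolvent and
generates the contraction semigroup that solves (\ref{eq:wave}). We shall use the
Gearhart--Pr\"uss theorem \cite{Pr} in two forms. If $(\lambda-\cA)^{-1}$ exists
and is uniformly bounded for $\Re\lambda\geq-\alpha$, then
$\|e^{t\cA}\|\leq Ce^{-\alpha t}$. Also, $\|e^{t\cA}\|$ decays exponentially if and
only if the resolvent exists and is uniformly bounded on $i\R$.

By a \emph{ray} $x(t)$ we mean a generalized ray of unit speed in
$\overline\Omega$, in the sense of \cite{MS}. The rays form a continuous flow on a
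compact space. A relatively open set $D\subset\overline\Omega$ satisfies the
geometric control condition if, for some $T$, every ray of length $T$ meets $D$. We
need the following two results of Lebeau \cite[Theorem 2 and its proof]{Le}. Let
$\sigma=q=1$ and $0\leq b\in C^\infty(\overline\Omega)$, and let $I(T)$ be the
infimum of $\int_0^Tb(x(t))\,dt$ over all rays.
\begin{itemize}
\item[(L1)] For each $T>0$ there is $C$ such that all solutions satisfy
\[
E(T)\leq2e^{-I(T)}E(0)+C\|(U(0),U_t(0))\|^2_{L^2\times H^{-1}}.
\]
\item[(L2)] If $\|e^{t\cA}\|$ decays exponentially, then $I(T)>0$ for some $T$.
\end{itemize}

A \emph{lining in $D$} is a regular passive medium with $\sigma=q=1$ and $b=0$
outside a compact subset of $D$. We now describe our lining. Its parameters will be
fixed in Section 3.

Let $D$ satisfy the geometric control condition. Write $B_s$ for the ball of radius
$s$ about the origin. After a translation, $B_{4r}\Subset D\cap\Omega$ for some
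$r>0$. By exhausting $D$ and using the compactness of the space of rays, we find
$\vartheta\in C^\infty(\overline\Omega)$ and $T,c_0>0$ such that
\begin{equation}\label{eq:theta}
\begin{gathered}
0\leq\vartheta\leq1,\qquad\supp\vartheta\subset D,\qquad\vartheta=1\mbox{ on }B_{4r},\\
\int_0^T\vartheta(x(t))\,dt\geq c_0\quad\mbox{for every ray}.
\end{gathered}
\end{equation}
Our FSH layer is the medium
\begin{equation}\label{eq:M0}
\sM_0=\{\Omega;\ w^2,\ w^2,\ \beta\vartheta w^2\}.
\end{equation}
Here $\beta>0$, and $w$ is an \emph{admissible weight}. This means that
$w\in C^\infty(\overline\Omega)$ is positive, equals $1$ outside a compact subset
of $D$, and is constant on some ball $B'\Subset B_r$. The weight will be very small
on $\supp\vartheta$, so that the density is very large there. In contrast to
\cite{LS} we lower $q$ together with $\sigma$, which leaves the rays unchanged.

The contents of the layer are modelled on chains. A \emph{chain} is a finite list
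of stiffnesses $\kappa_j>0$, masses $\mu_j>0$ and dampers $c_j\geq0$,
$1\leq j\leq n$. Take disjoint closed balls $K_1,\dots,K_m\subset B'$, and assign to
each of them finitely many chains with positive dampers. In the interior of $K_i$
choose disjoint closed balls, one for each of its chains, and let $K_i'$ be the rest
of $K_i$. Divide the ball of a chain by concentric spheres into $2n$ parts, named
from the outside inwards
\[
S_1,\ M_1,\ S_2,\ M_2,\ \dots,\ S_n,\ M_n .
\]
We call the $S_j$ \emph{shells} and the $M_j$ \emph{cores}. These sets and the
$K_i'$ are connected, because $N\geq2$. Let $\operatorname{cap}S_j$ be the
Dirichlet integral of the harmonic function in $S_j$ with values $0$ and $1$ on its
two boundary spheres. Fix an interior point $z_j$ of $M_j$. Finally let
\[
\Phi(y)=(2\pi)^{-N/2}e^{-|y|^2/2},\qquad\Psi(y)=C_N(1+|y|^2)^{-(N+1)/2},
\]
with $C_N$ such that $\int\Psi=1$. For $0<\rho<1$, the medium $\sM_\rho$ equals
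$\sM_0$ outside the $K_i$, and inside them it is given by
\begin{equation}\label{eq:Mrho}
\left\{\begin{array}{llll}
\sigma=\rho^{-1},&q=w^2|K_i|/|K_i'|,&b=\beta q&\mbox{in }K_i',\\[2pt]
\sigma=\kappa_j/\operatorname{cap}S_j,&q=\rho,&b=\beta q&\mbox{in }S_j,\\[2pt]
\sigma=\Theta q,&q=\mu_j\rho^{-N}\Phi\big(\frac{x-z_j}{\rho}\big),&
b=c_j\rho^{-N}\Psi\big(\frac{x-z_j}{\rho}\big)&\mbox{in }M_j .
\end{array}\right.
\end{equation}
The constant $\Theta=\Theta(\rho)\geq1$ is taken so large that
$\sigma\geq\rho^{-N-1}$ on every core. For each $\rho$, $\sM_\rho$ is a lining in
$D$.

\begin{thm}\label{thm:main}
Let $D$ satisfy the geometric control condition, and let $\alpha,\varepsilon>0$.
Then there are a lining in $D$, of the form (\ref{eq:M0})--(\ref{eq:Mrho}), and a
constant $C$ such that $\int_\Omega b\,dx<\varepsilon$ and every finite energy
solution of (\ref{eq:wave}) satisfies
\begin{equation}\label{eq:main}
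E(t)\leq Ce^{-2\alpha t}E(0),\qquad t\geq0 .
\end{equation}
\end{thm}

\section{Proof of the main result}

By the Gearhart--Pr\"uss theorem, Theorem~\ref{thm:main} follows from the next
statement.

\begin{thm}\label{thm:res}
One can choose $\beta$, $w$, the balls $K_i$ and the chains so that, for all small
$\rho$, the medium $\sM_\rho$ has $\int b<\varepsilon$ and its resolvent exists and
is uniformly bounded for $\Re\lambda\geq-\alpha$.
\end{thm}

The choices are made in the order listed. Lemmas \ref{lem:energy} and
\ref{lem:fsh} adapt the argument of \cite[Section 3]{LS} to high complex
frequencies. The three lemmas after them deal with bounded frequencies.

Put $\gamma=\alpha+1$. For a given medium we use the bilinear forms
\[
\fa(u,\varphi)=\int_\Omega\sigma\nabla u\cdot\nabla\varphi,\qquad
\fb(u,\varphi)=\int_\Omega bu\varphi,\qquad\fm(u,\varphi)=\int_\Omega qu\varphi,
\]
and write $\fa[u]=\fa(u,\bar u)$, and so on. Let $\cV$ be a closed subspace of
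$H_0^1(\Omega)$ that is invariant under conjugation. For
$X=(u,v)\in\cV\times\cV$ and $F=(f,g)\in\cV\times L^2$, consider the system
\begin{equation}\label{eq:sys}
\begin{cases}
\lambda u-v=f,\\
\lambda\fm(v,\varphi)+\fb(v,\varphi)+\fa(u,\varphi)=\fm(g,\varphi)
\quad\mbox{for all }\varphi\in\cV .
\end{cases}
\end{equation}
For $\cV=H_0^1$ it reads $(\lambda-\cA)X=F$. Taking $\varphi=\bar v$ gives
\begin{equation}\label{eq:id}
\big|\lambda\fm[v]+\bar\lambda\fa[u]+\fb[v]\big|
=|\fm(g,\bar v)+\fa(u,\bar f)|\leq\|F\|\,\|X\| .
\end{equation}
A \emph{quasimode sequence} is a sequence of solutions of (\ref{eq:sys}) with
\[
-\gamma\leq\Re\lambda_k\leq1,\qquad|\lambda_k|\to\infty,\qquad
\|X_k\|=1,\qquad\|F_k\|\to0 .
\]
The medium, and hence the norm, may depend on $k$, and so may $\cV$. We often omit
the index $k$.

\begin{lem}\label{lem:energy}
Every quasimode sequence satisfies
\begin{equation}\label{eq:abs}
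\fm[v]\to\tfrac12,\qquad\fb[v]=-\Re\lambda+o(1)\leq\gamma+o(1).
\end{equation}
Let $\zeta\in C^\infty(\overline\Omega)$ be real. If the medium is independent of
$k$ on $\supp\zeta$ and $\zeta^2v\in\cV$, then
\begin{equation}\label{eq:loc}
\int_\Omega\zeta^2\sigma|\nabla u|^2=\int_\Omega\zeta^2q|v|^2+o(1).
\end{equation}
\end{lem}

\begin{pf}
The real part of the expression in (\ref{eq:id}) gives the formula for $\fb[v]$.
Its imaginary part gives $\fm[v]-\fa[u]\to0$, and $\fm[v]+\fa[u]=1$. Next, take
$\varphi=\zeta^2\bar v$ in (\ref{eq:sys}) and use
$\nabla\bar v=\bar\lambda\nabla\bar u-\nabla\bar f$. We obtain
\[
\lambda\int\zeta^2q|v|^2+\bar\lambda\int\zeta^2\sigma|\nabla u|^2=O(1).
\]
Dividing the imaginary part by $\Im\lambda$ gives (\ref{eq:loc}).\qed
\end{pf}

The following lemma is our version of the FSH estimate. It makes no assumption on
the regular passive medium in $B_r$.

\begin{lem}\label{lem:fsh}
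There is $\beta>0$ such that the following holds for every admissible weight $w$.
Consider a quasimode sequence whose media equal $\sM_0$ outside $B_r$, and whose
spaces $\cV$ contain all functions of $H_0^1(\Omega)$ that vanish on $B_r$. Then
\begin{equation}\label{eq:quarter}
\liminf_{k\to\infty}\int_{\mathcal N_k}q_k|v_k|^2\geq\frac14,\qquad
\mathcal N_k=\{x\in B_r:\ b_k(x)<\beta q_k(x)\}.
\end{equation}
\end{lem}

\begin{pf}
In the layer $B_{4r}\setminus\overline B_r$ we have $b=\beta q$. Choose $\zeta$
supported in this layer, with $0\leq\zeta\leq1$ and $\zeta=1$ on
$B_{3r}\setminus B_{2r}$. Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:flux}
\int_{B_{3r}\setminus B_{2r}}w^2|\nabla u|^2\leq\gamma/\beta+o(1).
\end{equation}
By Poincar\'e's inequality, $f\to0$ in $H^1(\Omega\setminus\overline B_r)$. Hence
$u=(v+f)/\lambda\to0$ in $L^2(\Omega\setminus B_r)$.

Fix a smooth real $\chi$ with $\chi=0$ on $B_{2r}$ and $\chi=1$ outside $B_{3r}$.
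Let $\cA_1$ and $\|\cdot\|_1$ be the generator and the norm of the medium
$\{\Omega;1,1,\beta\vartheta\}$, and put $\widetilde X=(\chi wu,\chi wv)$. Since
$w^{-1}\nabla\cdot(w^2\nabla u)=\Delta(wu)-u\Delta w$, we have
\begin{equation}\label{eq:cut}
\widetilde F:=(\lambda-\cA_1)\widetilde X
=\big(\chi wf,\ \chi wg-2w\nabla\chi\cdot\nabla u+Vu\big),
\end{equation}
where $V$ is a fixed bounded function that vanishes on $B_{2r}$. By (\ref{eq:flux}),
\[
\|\widetilde F\|_1\leq2\|\nabla\chi\|_\infty(\gamma/\beta)^{1/2}+o(1).
\]
The sequence $\widetilde X$ is bounded in $H_0^1\times L^2$. Dividing
(\ref{eq:cut}) by $\lambda$ shows that it tends to zero in $L^2\times H^{-1}$. We
now use (L1) and (\ref{eq:theta}) in the identity
\[
\widetilde X=e^{-\lambda T}e^{T\cA_1}\widetilde X
+\int_0^Te^{-\lambda t}e^{t\cA_1}\widetilde F\,dt,
\]
and find
\[
\|\widetilde X\|_1\leq\sqrt2\,e^{\gamma T-\beta c_0/2}\|\widetilde X\|_1
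+Te^{\gamma T}\|\widetilde F\|_1+o(1).
\]
Put $C_1=16T^2e^{2\gamma T}\|\nabla\chi\|_\infty^2$, and choose $\beta$ with
\[
\sqrt2\,e^{\gamma T-\beta c_0/2}\leq\tfrac12,\qquad(C_1+1)\gamma/\beta\leq\tfrac14 .
\]
This choice does not involve $w$. It gives
$\|\widetilde X\|_1^2\leq C_1\gamma/\beta+o(1)$. Since $b\geq\beta q$ on
$B_{3r}\setminus\mathcal N_k$,
\[
\int_{\Omega\setminus\mathcal N_k}q|v|^2
\leq\|\widetilde X\|_1^2+\beta^{-1}\fb[v]\leq\tfrac14+o(1).
\]
As $\fm[v]\to\frac12$, this proves (\ref{eq:quarter}).\qed
\end{pf}

From now on $\beta$ is fixed. Next we use the large density to exclude overdamping.

\begin{lem}\label{lem:w}
There is an admissible weight for which $\sM_0$ satisfies $\int b<\varepsilon/2$ and
\begin{equation}\label{eq:noreal}
s\,\fb[u]\leq\tfrac34\big(\fa[u]+s^2\fm[u]\big),\qquad
0\leq s\leq\gamma,\quad u\in H_0^1(\Omega).
\end{equation}
\end{lem}

\begin{pf}
Choose a bounded open set $D'\subset\R^N$ with $\supp\vartheta\subset D'$ and
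$\overline{D'}\cap\overline\Omega\subset D$. Let $d(x)=\dist(x,\R^N\setminus D')$,
and take $\delta>0$ with $d\geq3\delta$ on $\supp\vartheta$. In $D'$ we have
$|\nabla d|=1$ almost everywhere. Also $\Delta d\leq(N-1)/d$ there in the sense of
distributions, because $d^2-|x|^2$ is concave. Fix
$R\geq\max\{2(N-1)/\delta,\,8\sqrt{\beta\gamma}\}$. For a Lipschitz function $z$
supported in $\{d\geq\delta\}$, we test the bound on $\Delta d$ with
$e^{-Rd}|z|^2$. This gives
$\frac R2\int e^{-Rd}|z|^2\leq2\int e^{-Rd}|z||\nabla z|$, and so
\begin{equation}\label{eq:hardy}
\int e^{-Rd}|z|^2\leq\frac{16}{R^2}\int e^{-Rd}|\nabla z|^2 .
\end{equation}

For $0<\eta<1$ let $w^2=\theta e^{-Rd}$, where $\theta$ is continuous,
$\eta\leq\theta\leq1$, $\theta=1$ on $\{d\leq2\delta\}$ and $\theta=\eta$ on
$\{d\geq3\delta\}$. Let $u\in C_c^\infty(\Omega)$, and apply (\ref{eq:hardy}) to
$z=\min\{1,(d/\delta-1)_+\}\,u$. The gradient of the cut-off is supported where
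$\theta=1$. Therefore
\begin{equation}\label{eq:b1}
\fb[u]\leq\beta\eta\int e^{-Rd}|z|^2
\leq\frac{32\beta}{R^2}\Big(\fa[u]+\frac{\eta}{\delta^2}\fm[u]\Big)
\leq\frac1{2\gamma}\Big(\fa[u]+\frac{\eta}{\delta^2}\fm[u]\Big).
\end{equation}
On the other hand, $b\leq\beta\eta$ and $w^2\geq\eta e^{-R\max d}$. Poincar\'e's
inequality thus gives $\fb[u]\leq C_2\fa[u]$, with $C_2$ independent of $\eta$. Put
$s_0=1/(2C_2)$, and take $\eta\leq\delta^2s_0^2$ with
$\beta\eta|\Omega|<\varepsilon/4$. We use the last bound for $s\leq s_0$, and
(\ref{eq:b1}) for $s_0\leq s\leq\gamma$. This proves (\ref{eq:noreal}) with
$\frac12$ in place of $\frac34$.

Finally we mollify $w$ and make it constant on a small ball $B'\Subset B_r$,
changing $w^2$ by a factor between $0.9$ and $1.1$. The new weight is admissible
and has the stated properties.\qed
\end{pf}

Fix this weight. Let $P(\lambda)=\fa+\lambda\fb+\lambda^2\fm$ be formed with the
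coefficients of $\sM_0$, and regard it as an operator from $\cV$ to its dual. It is
a compact perturbation of $\fa$, hence Fredholm of index zero. Given the balls
$K_i$, we take
\[
\cV=\{u\in H_0^1(\Omega):\ u\mbox{ is constant on each }K_i\},\qquad
\ell_iu=u|_{K_i},
\]
and define the $m\times m$ matrix $G(\lambda)$ by
$G_{ij}=\lambda\,\ell_i(P(\lambda)^{-1}\ell_j)$. For $\Lambda>0$ we write
\[
O=\{\Re\lambda<0,\ 0<|\Im\lambda|<\Lambda\},\qquad
\Sigma=\{\Re\lambda\geq-\gamma\}\setminus O .
\]

\begin{lem}\label{lem:ports}
One can choose $\Lambda$ and the balls $K_i$ so that:
\begin{itemize}
\item[(i)] $P(\lambda)$ is invertible and $G(\lambda)$ is uniformly bounded for
$\lambda\in\Sigma$;
\item[(ii)] if $\Re\lambda\geq-\gamma$, $P(\lambda)u=0$ and $\ell_iu=0$ for all
$i$, then $u=0$.
\end{itemize}
\end{lem}

\begin{pf}
For $\sM_0$ the set $\mathcal N_k$ is empty, so Lemma~\ref{lem:fsh} rules out
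quasimode sequences. Hence there are $\Lambda$ and $C$ such that (\ref{eq:sys})
implies $\|X\|\leq C\|F\|$ when $-\gamma\leq\Re\lambda\leq1$ and
$|\Im\lambda|\geq\Lambda$. These constants serve for every choice of balls, and
also for $\cV=H_0^1$. For $\Re\lambda>0$, (\ref{eq:id}) gives
$\|X\|\leq\|F\|/\Re\lambda$. In both cases $P(\lambda)$ is injective, hence
invertible. It is invertible on $[-\gamma,0]$ by (\ref{eq:noreal}). If
$P(\lambda)u=0$ with $\lambda\in i\R\setminus\{0\}$, then $\fb[u]=0$. Thus $u$
vanishes on $B_{4r}$, and $u=0$ by unique continuation. So $P$ is invertible on
$\Sigma$. With $f=0$ and $g=1_{K_j}/\int_{K_j}q$ in (\ref{eq:sys}), we have
$G_{ij}=\ell_iv$. The estimates above therefore bound $G$ outside a compact part of
$\Sigma$, and (i) follows by continuity.

We turn to (ii). On the full space $H_0^1$, the operator $P(\lambda)$ has a
nontrivial kernel for only finitely many $\lambda$ with $\Re\lambda\geq-\gamma$.
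Each kernel has finite dimension and consists of smooth functions. By unique
continuation, none of its nonzero elements vanishes on $B'$. Hence there are
distinct points $x_1,\dots,x_m\in B'$, $m\geq1$, such that no such element vanishes
at all of them. Let $K_i$ be the closed ball with centre $x_i$ and a small radius
$s$.

Suppose that (ii) fails along a sequence $s_k\to0$, with $\lambda_k$ and $u_k$,
where $\|u_k\|_{L^2}=1$. The $\lambda_k$ are bounded by the first paragraph, so the
$u_k$ are bounded in $H_0^1$. Along a subsequence $\lambda_k\to\lambda$ and
$u_k\rightharpoonup u\neq0$. The spaces $\cV$ increase to a dense subspace of
$H_0^1$ as $s\downarrow0$. Thus $P(\lambda)u=0$ on $H_0^1$.

Fix a ball $B''\subset B'$ centred at $x_i$ whose closure contains no other $x_j$,
and let $\varphi\in C_c^\infty(B'')$ be radial. Replacing $\varphi$ on $K_i$ by its
value on $\partial K_i$ gives an element of $\cV$. This does not change
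$P(\lambda_k)(u_k,\varphi)$, because $u_k=0$ on $K_i$. It follows that the
spherical mean of $u_k$ about $x_i$ solves
$\Delta z=(\lambda_k^2+\beta\lambda_k)z$ in $B''$. It vanishes near $x_i$, and so
it vanishes in $B''$. The same is then true of the spherical mean of $u$. Hence
$u(x_i)=0$ for every $i$, a contradiction.\qed
\end{pf}

We next attach the chains. A chain defines the bilinear form
\begin{equation}\label{eq:chain}
\sum_{j=1}^n\Big(\kappa_j(y_j-y_{j-1})(y_j'-y_{j-1}')
+(\lambda c_j+\lambda^2\mu_j)y_jy_j'\Big),\qquad y,y'\in\C^{n+1}.
\end{equation}
Let $L(\lambda)$ be the $n\times n$ matrix of its restriction to $y_0=y_0'=0$. We
call the chain \emph{fast} if $L(\lambda)$ is invertible for
$\Re\lambda\geq-\alpha$. Eliminating $y_1,\dots,y_n$ then leaves the form
$\lambda Y(\lambda)y_0y_0'$, where the \emph{admittance} $Y$ is given by
\begin{equation}\label{eq:Y}
\lambda Y(\lambda)=\kappa_1-\kappa_1^2\big(L(\lambda)^{-1}\big)_{11}.
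\end{equation}
All entries in the first column of $\kappa_1L(0)^{-1}$ equal $1$. Hence $Y$ is
regular at $0$, and $Y(0)=\sum_jc_j$. For functions $Y_1,\dots,Y_m$ of $\lambda$ we
put
\[
P_Y(\lambda)(u,\varphi)=P(\lambda)(u,\varphi)
+\lambda\sum_{i=1}^mY_i(\lambda)\,\ell_iu\,\ell_i\varphi ,
\]
and we define $G_Y$ from $P_Y$ as $G$ was defined from $P$. At a point where $P_Y$
is invertible, $P_{Y+Z}$ is invertible if and only if
$I+G_Y\operatorname{diag}Z$ is, and then
\begin{equation}\label{eq:feedback}
G_{Y+Z}=(I+G_Y\operatorname{diag}Z)^{-1}G_Y .
\end{equation}
We write $\HH_s=\{\Re\lambda>-s\}$. A meromorphic function $H$ is called
\emph{real} if $H(\bar\lambda)=\overline{H(\lambda)}$.

\begin{lem}\label{lem:design}
There are $Y_1,\dots,Y_m$, each a finite sum of admittances of fast chains with
positive dampers, such that $P_Y(\lambda)$ is invertible for
$\Re\lambda\geq-\alpha$ and $\sum_iY_i(0)<\varepsilon/2$.
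\end{lem}

\begin{pf}
Fix $\eta>0$ with $\eta\sup_\Sigma\|G\|\leq\frac12$ and $m\eta<\varepsilon/2$. By
(\ref{eq:feedback}), $P_Y$ is invertible and $\|G_Y\|\leq2\|G\|$ at all points of
$\Sigma$ where $\max_i|Y_i|\leq\eta$. Choose
$\gamma=\gamma_0>\gamma_1>\dots>\gamma_m>\alpha$. We start with
\[
Y_i(\lambda)=\frac{\eta/2}{\lambda+\gamma+1},\qquad\mbox{so that}\qquad
Y_i(\lambda)+Y_i(-\lambda)=\frac{\eta(\gamma+1)}{(\gamma+1)^2-\lambda^2}.
\]
For $i=1,\dots,m$ in turn, we shall add to $Y_i$ a real bounded holomorphic
function $Z_i$ on $\HH_{\gamma_i}$ with
\begin{equation}\label{eq:Zi}
|Z_i(\lambda)|\leq\eta'(1+|\lambda|)^{-2}\quad\mbox{on }\HH_{\gamma_i}\setminus O .
\end{equation}
The set $O$ meets neither the real nor the imaginary axis. We can thus fix $\eta'$
so small that the new $Y_i$ satisfies $|Y_i|\leq\eta$ on
$\HH_{\gamma_i}\setminus O$, and
\begin{equation}\label{eq:pos}
Y_i(\lambda)+Y_i(-\lambda)\geq0\quad\mbox{for }\lambda\in i\R\cup(-\gamma_i,\gamma_i).
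\end{equation}

Let $\widetilde P$ and $\widehat P$ denote $P_Y$ before and after step $i$. The
Fredholm family $\widetilde P$ is holomorphic on $\HH_{\gamma_{i-1}}$ and
invertible off $O$. Hence it fails to be invertible only on a finite subset
$\mathcal S$ of $\HH_{\gamma_i}$, and $0\notin\mathcal S$. The function
$H=\lambda\ell_i(\widetilde P^{-1}\ell_i)$ is real and meromorphic on
$\HH_{\gamma_{i-1}}$, and bounded off $O$.

For $\lambda\in\mathcal S$, at most one value of $Z_i(\lambda)$ gives
$\widehat P(\lambda)$ a null vector $u$ with $\ell_iu\neq0$. Indeed, if $u$ and
$u'$ are null vectors for the values $a$ and $a'$, then the symmetry of the form
$\widetilde P(\lambda)$ gives $\lambda(a-a')\,\ell_iu\,\ell_iu'=0$. By
Lemma~\ref{lem:poles} in Section 4, there is a $Z_i$ that satisfies (\ref{eq:Zi}),
avoids these exceptional values, and has $1+Z_iH\neq0$ on
$\HH_{\gamma_i}\setminus\mathcal S$. Then $\widehat P$ is invertible off
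$\mathcal S$, and
\[
\ker\widehat P(\lambda)\subset\ker\widetilde P(\lambda)\cap\ker\ell_i
\quad\mbox{for all }\lambda\in\HH_{\gamma_i}.
\]

After step $m$, a null vector of $P_Y(\lambda)$ with $\lambda\in\HH_{\gamma_m}$ is
annihilated by every $\ell_i$. It is then a null vector of $P(\lambda)$, and it is
zero by Lemma~\ref{lem:ports}(ii). So $P_Y$ is invertible on $\HH_{\gamma_m}$, and
$G_Y$ is bounded for $\Re\lambda\geq-\alpha$. By (\ref{eq:feedback}), invertibility
on this closed half-plane survives uniformly small changes of the $Y_i$. In view of
(\ref{eq:Zi}) and (\ref{eq:pos}), Lemma~\ref{lem:chain} in Section 4 approximates
each $Y_i$ uniformly there by sums of the required kind. Since
$\sum_i|Y_i(0)|\leq m\eta<\varepsilon/2$, a close enough approximation proves the
lemma.\qed
\end{pf}

All parameters except $\rho$ are now fixed.

\begin{pot}
As $\rho\to0$, we have $\int_{M_j}q\to\mu_j$ and $\int_{M_j}b\to c_j$. So the total
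damping of $\sM_\rho$ tends to that of $\sM_0$ plus $\sum_iY_i(0)$, which is less
than $\varepsilon$.

Suppose that the assertion on the resolvent fails for a sequence $\rho_k\to0$. For
each $k$, either $\sM_{\rho_k}$ has an eigenvalue with
$-\alpha\leq\Re\lambda\leq0$, or its resolvent is unbounded as $|\lambda|\to\infty$
in the strip $-\alpha\leq\Re\lambda\leq1$. After passing to a subsequence, we are
in one of two cases.

\emph{Case 1: the media $\sM_{\rho_k}$ carry a quasimode sequence with
$\cV=H_0^1$.} By (\ref{eq:Mrho}), the sets $\mathcal N_k$ lie in the union of the
cores. Lemma~\ref{lem:core} in Section 4 gives $\int_{\mathcal N_k}q_k|v_k|^2\to0$.
This contradicts Lemma~\ref{lem:fsh}.

\emph{Case 2: there are eigenvalues $\lambda_k\to\lambda$ with
$\Re\lambda\geq-\alpha$.} Let $\fa_k,\fb_k,\fm_k$ be the forms of $\sM_{\rho_k}$,
and normalize the eigenfunctions by $\fa_k[u_k]=1$. The coefficients $\sigma$ have
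a common positive lower bound. We may thus assume that $u_k\rightharpoonup u$ in
$H_0^1$. The limit is constant on each $K_i'$ and on each core, since
$\sigma\to\infty$ there. To such a function we associate the element
$\tilde u\in\cV$ that equals $u$ outside the $K_i$, and the list $y$ of its values
on the cores. Here $\cV$ is again the space of Lemma~\ref{lem:ports}.

Let $\langle u_k\rangle$ be the mean of $u_k$ on a core $M$. Poincar\'e's
inequality gives
\[
\int_M(q_k+b_k)|u_k-\langle u_k\rangle|^2
\leq C\rho_k^{-N}\int_M|\nabla u_k|^2\leq C\rho_k .
\]
Consequently, with sums taken over all cores,
\begin{equation}\label{eq:lim}
\fm_k[u_k]\to\fm[\tilde u]+\sum\mu_j|y_j|^2,\qquad
\fb_k[u_k]\to\fb[\tilde u]+\sum c_j|y_j|^2 .
\end{equation}
Since $1+\lambda_k\fb_k[u_k]+\lambda_k^2\fm_k[u_k]=0$, we have $(\tilde u,y)\neq0$.

Every pair $(\tilde\varphi,y')$ is associated with a function $\varphi\in H_0^1$
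that is constant on each $K_i'$ and on each core, and harmonic in the shells. For a
chain in $K_i$, put $y_0=\ell_i\tilde u$ and $y_0'=\ell_i\tilde\varphi$. Then
\[
\int_{S_j}\sigma\nabla u\cdot\nabla\varphi=\kappa_j(y_j-y_{j-1})(y_j'-y_{j-1}').
\]
We test the equation for $u_k$ with $\varphi$. The coefficient $\sigma$ does not
depend on $k$ where $\nabla\varphi\neq0$, and the other two terms converge as in
(\ref{eq:lim}). In the limit, the sum of $P(\lambda)(\tilde u,\tilde\varphi)$ and
of the forms (\ref{eq:chain}) of all chains vanishes for every
$(\tilde\varphi,y')$. The chains are fast, so we can eliminate $y$, and we obtain
$P_Y(\lambda)\tilde u=0$. Lemma~\ref{lem:design} gives $\tilde u=0$, and then
$y=0$. This contradiction finishes the proof.\qed
\end{pot}

\section{Some lemmas on the contents of the lining}

Three results were left to be proved. The first removes poles from the left
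half-plane by a feedback that is very small on both axes.

\begin{lem}\label{lem:poles}
Let $0<\gamma'<\gamma''$. Let $H$ be real and meromorphic on $\HH_{\gamma''}$, and
bounded on $\HH_{\gamma''}\setminus O$. Let $\eta>0$ and finitely many pairs
$(\lambda_l,a_l)\in\HH_{\gamma'}\times\C$ be given. Then there is a real bounded
holomorphic function $Z$ on $\HH_{\gamma'}$ such that
\begin{itemize}
\item[(i)] $|Z(\lambda)|\leq\eta(1+|\lambda|)^{-2}$ on $\HH_{\gamma'}\setminus O$;
\item[(ii)] $1+ZH\neq0$ at each point of $\HH_{\gamma'}$ where $H$ is finite;
\item[(iii)] $Z(\lambda_l)\neq a_l$ for every $l$.
\end{itemize}
\end{lem}

\begin{pf}
The set $O'=O\cap\HH_{\gamma''}$ is the union of two conjugate open rectangles. The
function $H$ has finitely many poles $p$ in $\overline{\HH_{\gamma'}}$, and they
lie in $O'$. For each of them choose a smooth arc $\Gamma_p\subset O'$ from a point
$p'$ with $\Re p'<-\gamma'$ to $p$, meeting no zero or pole of $H$ except $p$. We
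use conjugate arcs for conjugate poles. In the sums and products below, poles are
repeated according to their order. Put
\[
Q(\lambda)=\prod_p\frac{\lambda-p}{\lambda-p'},\qquad A=QH,\qquad
J(\lambda)=\sum_p\int_{\Gamma_p}\frac{dz}{A(z)(z-\lambda)} .
\]
The functions $Q$ and $A$ are holomorphic near $\overline{\HH_{\gamma'}}$ and
bounded on it, and $1/A$ is holomorphic near the arcs. The function $J$ is real and
holomorphic off the arcs, and it vanishes at infinity.

Fix $a\in O'$ with $\Re a<-\gamma'$, and let
$j_\infty=\lim_{\lambda\to\infty}\lambda J(\lambda)$. By Runge's theorem on the
Riemann sphere, $(\lambda-a)(\lambda-\bar a)J(\lambda)-j_\infty\lambda$ is a
uniform limit, on the complement of $O'$, of rational functions with poles only at
$a$ and $\bar a$. These may be taken real. So for each $\delta\in(0,1)$ there is a
real rational function $J_1$, with poles only at $a$ and $\bar a$, such that
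\[
|J_1-J|\leq\delta(1+|\lambda|)^{-2}\quad\mbox{on }\C\setminus O' .
\]
Define
\[
\phi(\lambda)=\sum_p\int_{\Gamma_p}\Big(1-\frac{A(\lambda)}{A(z)}\Big)
\frac{dz}{z-\lambda}+A(\lambda)J_1(\lambda),\qquad Z_0=\frac{e^\phi-Q}{A}.
\]
(If there are no poles $p$, we simply take $\phi=Z_0=0$.) The singularity of the
integrand at $z=\lambda$ is removable. Hence $\phi$ is real, holomorphic near
$\overline{\HH_{\gamma'}}$, and bounded on it. Off the arcs we have
$\exp\sum_p\int_{\Gamma_p}dz/(z-\lambda)=Q$, and therefore
\[
Z_0=Q\,\frac{e^{A(J_1-J)}-1}{A}.
\]
Since $A$ has no zeros on the arcs, this shows that $Z_0$ is holomorphic near
$\overline{\HH_{\gamma'}}$. It also gives $|Z_0|\leq C\delta(1+|\lambda|)^{-2}$ on
$\HH_{\gamma'}\setminus O$, with $C$ independent of $\delta$. In particular $Z_0$
is bounded on $\HH_{\gamma'}$. Fix $\delta$ with $C\delta\leq\eta/2$.

Now let $Z=Z_0+t(\lambda+\gamma'+1)^{-2}$ with $t$ real and small, so that (i)
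holds. The function $Q+AZ_0=e^\phi$ is bounded away from zero. Hence
$Q(1+ZH)=Q+AZ$ has no zeros when $t$ is small enough, which gives (ii). Condition
(iii) excludes only finitely many values of $t$.\qed
\end{pf}

The second result approximates such a feedback by chains. Its hypothesis involves
the real axis as well as the imaginary axis. This is why real eigenvalues had to be
excluded beforehand, in Lemma~\ref{lem:w}.

\begin{lem}\label{lem:chain}
Let $\gamma'>\alpha$, and let $Y$ be real and holomorphic on $\HH_{\gamma'}$, with
$Y=O(|\lambda|^{-1})$ at infinity. Suppose that $Y(\lambda)+Y(-\lambda)$ is
$O(|\lambda|^{-2})$ at infinity in the strip $|\Re\lambda|<\gamma'$, and is
nonnegative on $i\R\cup(-\gamma',\gamma')$. Then $Y$ is a uniform limit, on
$\Re\lambda\geq-\alpha$, of finite sums of admittances of fast chains with positive
dampers.
\end{lem}

\begin{pf}
Fix $s\in(\alpha,\gamma')$, and let
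\[
\Pi=\{\lambda^2:|\Re\lambda|\leq s\}=\{z=x+iy:\ y^2\leq4s^2(s^2-x)\}.
\]
Define the \emph{even part} $\psi$ of $Y$ by
$\psi(\lambda^2)=\frac12(Y(\lambda)+Y(-\lambda))$. It is holomorphic near $\Pi$ and
nonnegative on $\Pi\cap\R=(-\infty,s^2]$. Put
$\|\psi\|_*=\int_\R|\psi((-s+it)^2)|\,dt$, which is finite. We apply Cauchy's
formula to $Y(\lambda)$ on the right of the line $\Re\lambda=-s$, and Cauchy's
theorem to $Y(-\lambda)$ on its left. This gives
\[
Y(\lambda)=\frac1\pi\int_\R\frac{\psi((-s+it)^2)}{\lambda+s-it}\,dt,\qquad
\Re\lambda>-s,
\]
and so
\begin{equation}\label{eq:cauchy}
\sup_{\Re\lambda\geq-\alpha}|Y(\lambda)|\leq\frac{\|\psi\|_*}{\pi(s-\alpha)} .
\end{equation}
Let $\mathcal P$ be the set of nonconstant real polynomials $p$ with $p(0)>0$ and
no zero in $\Pi$. Let $\mathcal C$ be the closure, in the $L^1$ space with norm
$\|\cdot\|_*$, of the finite sums of functions $1/p$ with $p\in\mathcal P$. It is a
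closed convex cone. Polynomials of even degree give the same closure, because $p$
may be multiplied by $1-\delta z$ with $\delta\downarrow0$.

\emph{Step 1: if $p\in\mathcal P$ has degree $2n$, then $1/p$ is the even part of
the admittance of a chain whose matrix $L$ is invertible for $\Re\lambda\geq-s$.}
Write $p(\lambda^2)=c^{-1}W(\lambda)W(-\lambda)$, where $c>0$ and $W$ is a real
polynomial of degree $2n$, with $W(0)=1$ and all zeros in $\Re\lambda<-s$. Split
$W=W_e+W_o$ into its even and odd terms. By the continued fraction form of the
Routh--Hurwitz criterion \cite{Wa},
\[
\frac{W_e}{W_o}=a_1\lambda+\cfrac1{a_2\lambda+\cfrac1{\cdots+\cfrac1{a_{2n}\lambda}}}
\qquad\mbox{with all }a_j>0 .
\]
Take $\mu_n=ca_1$, $\kappa_n=c/a_2$, \dots, $\mu_1=ca_{2n-1}$,
$\kappa_1=c/a_{2n}$. Let $c_n=c$, and $c_j=0$ for $j<n$. Eliminating
$y_1,\dots,y_{n-1}$ one after another gives
\[
\frac1{(L^{-1})_{nn}}=c\lambda\Big(\frac{W_e}{W_o}+1\Big)=\frac{cW}{W_o/\lambda}.
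\]
The last fraction is in lowest terms, since $W(\lambda)$ and $W(-\lambda)$ have no
common zero. As $\det L$ has degree $2n$, it is a constant multiple of $W$. The
matrix $L$ is tridiagonal with constant entries off the diagonal, so
$\kappa_1(L^{-1})_{n1}$ is a constant multiple of $1/W$. Its value at $0$ shows
that it equals $1/W$. The only nonzero entry of $L(\lambda)-L(-\lambda)$ is
$2c\lambda$, in position $(n,n)$. Hence (\ref{eq:Y}) and the resolvent identity
show that the even part of the admittance is $c/(W(\lambda)W(-\lambda))$, as
claimed.

\emph{Step 2: $e^{-a(z-t)^2}/p\in\mathcal C$ for $p\in\mathcal P$, $a>0$ and
$t\in\R$.} The function $\Re(z-t)^2=(x-t)^2-y^2$ is bounded below on $\Pi$. For
large $k$, therefore, $p(z)(1+a(z-t)^2/k)^k$ belongs to $\mathcal P$, and
$(1+a(z-t)^2/k)^{-k}$ is bounded on $\Pi$ uniformly in $k$. The claim follows by
dominated convergence.

\emph{Step 3: $R/p\in\mathcal C$ if $p\in\mathcal P$, the polynomial $R$ is
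nonnegative on $\R$, and $\|R/p\|_*<\infty$.} Let
\[
R_a(z)=\sqrt{a/\pi}\int_\R R(t)e^{-a(z-t)^2}dt .
\]
This is a polynomial of the same degree as $R$, and its coefficients tend to those
of $R$ as $a\to\infty$. For $\tau>0$ and $t\in\R$, the function
$R(t)e^{-\tau z^2-a(z-t)^2}/p$ is a nonnegative multiple of one of the functions in
Step 2. Moreover
\[
\int_\R R(t)\big|e^{-\tau z^2-a(z-t)^2}\big|\,dt
\leq C(1+|x|)^{\deg R}e^{(a+\tau)y^2-\tau x^2},
\]
which is bounded on $\Pi$. So $e^{-\tau z^2}R_a/p$ is a norm convergent integral of
elements of $\mathcal C$, and it belongs to $\mathcal C$. We let $a\to\infty$, and
then $\tau\to0$. The second limit is dominated, because $\Re z^2$ is bounded below
on $\Pi$.

\emph{Step 4: $\psi\in\mathcal C$.} Replacing $\psi$ by $\psi/(1-\delta z)$ with
$\delta$ small, we may assume that $z\psi(z)\to0$ at infinity in $\Pi$. Fix a real
$z_0>s^2$. The map $z\mapsto1/(z_0-z)$ sends $\Pi\cup\{\infty\}$ to a compact set
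with connected complement. By Mergelyan's theorem, $(z_0-z)\psi$ is a uniform limit
on $\Pi$ of real polynomials in $1/(z_0-z)$. After adding small constants, these
are positive on $\Pi\cap\R$. Thus $\psi$ is a limit in $\|\cdot\|_*$ of functions
$R_1(z)/(z_0-z)^k$ of finite norm, where $k\geq1$ and the real polynomial $R_1$ is
positive on $(-\infty,s^2]$. Let $p_1(z)=\prod(t_l-z)$, the product being over the
real zeros $t_l$ of $R_1$ with their multiplicities. All $t_l$ exceed $s^2$. Hence
$p=p_1(z)(z_0-z)^k$ belongs to $\mathcal P$, and $R=R_1p_1$ is nonnegative on $\R$.
Step 3 now gives the claim.

By Steps 1 and 4, and by (\ref{eq:cauchy}) applied to differences, $Y$ is a uniform
limit on $\Re\lambda\geq-\alpha$ of sums of admittances of fast chains. It remains
to make the dampers positive. Adding $\delta$ to every $c_j$ replaces $L$ by
$L+\delta\lambda I$. Both $L^{-1}$ and $\lambda L^{-1}$ are bounded for
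$\Re\lambda\geq-\alpha$. So for small $\delta$ the chain is still fast, and its
admittance changes by $\delta\kappa_1^2(L^{-1}(L+\delta\lambda I)^{-1})_{11}$,
which is uniformly $O(\delta)$.\qed
\end{pf}

The third result concerns the cores. A damper $c_j$ may be far smaller than
$\alpha\mu_j$, yet the internal vibrations of the core must be damped faster than
$\alpha$. The profiles $\Phi$ and $\Psi$ were chosen for this purpose. In the
limit, the vibrations of a Gaussian mass are polynomials, and only the constant
ones are square integrable against $\Psi$.

\begin{lem}\label{lem:core}
Let $\rho_k\to0$, and consider a quasimode sequence for the media $\sM_{\rho_k}$
with $\cV=H_0^1(\Omega)$. Then $\int_{M_j}q_k|v_k|^2\to0$ for every core $M_j$.
\end{lem}

\begin{pf}
It suffices to prove this along a subsequence. Put $\hat v(y)=v(z_j+\rho y)$, and
define $\hat u,\hat f,\hat g$ in the same way. The rescaled cores $\widehat M$
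exhaust $\R^N$. Let $\tau=\Theta^{1/2}/\rho$ and $\nu=\lambda/\tau$, so that
$\tau\to\infty$ and $\Re\nu\to0$. The normalization of the sequence and
(\ref{eq:abs}) give
\begin{equation}\label{eq:corebounds}
\begin{gathered}
\int_{\widehat M}\Phi\big(|\hat v|^2+\tau^2|\nabla\hat u|^2\big)
+\int_{\widehat M}\Psi|\hat v|^2\leq C,\\
\int_{\widehat M}\Phi\big(|\hat g|^2+\tau^2|\nabla\hat f|^2\big)\to0 .
\end{gathered}
\end{equation}
Here we used $c_j>0$. Since $\hat v=\lambda\hat u-\hat f$, we also have
\begin{equation}\label{eq:grad}
\int_{\widehat M}\Phi|\nabla\hat v|^2\leq C(1+|\nu|^2).
\end{equation}
Let $\mathcal L=-\Phi^{-1}\nabla\cdot\Phi\nabla=-\Delta+y\cdot\nabla$. Eliminating
$\hat u$ from (\ref{eq:sys}) gives
\begin{equation}\label{eq:OU}
(\mathcal L+\nu^2)\hat v
=\frac\nu\tau\Big(\hat g-\frac{c_j\Psi}{\mu_j\Phi}\hat v\Big)-\mathcal L\hat f
\quad\mbox{in }\widehat M .
\end{equation}
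We claim that a subsequence of $\hat v$ converges in $L^2_{loc}(\R^N)$ to a
constant $v_*$.

Suppose first that $\nu$ has a bounded subsequence, say $\nu\to i\theta$ with
$\theta\in\R$. By (\ref{eq:grad}), a subsequence of $\hat v$ converges weakly in
$H^1_{loc}$ and strongly in $L^2_{loc}$. The limit satisfies
$\mathcal Lv_*=\theta^2v_*$ and $\int(\Phi+\Psi)|v_*|^2<\infty$. Then
$\Phi^{1/2}v_*$ is zero or an $L^2$ eigenfunction of the harmonic oscillator
$-\Delta+|y|^2/4$. So $v_*$ is a polynomial. For a nonconstant polynomial, the mean
of $|v_*|^2$ over the sphere $|y|=t$ grows at least like $t^2$, which makes
$\int\Psi|v_*|^2$ infinite. Hence $v_*$ is constant.

Suppose next that $|\nu|\to\infty$. Put $h=1/|\Im\nu|$ and $\phi=\Phi^{1/2}\hat v$.
Since $h^2\nu^2=-1+o(h)$, equation (\ref{eq:OU}) takes the form
\[
(-h^2\Delta-1)\phi=h\,e_0+h^2\nabla\cdot e_1,\qquad e_0,e_1\to0\mbox{ in }L^2_{loc}.
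\]
The right-hand side is $o(h)$ in $L^2$ after localization to any compact set of
phase space. A semiclassical defect measure of $\phi$ is therefore carried by
$\{|\xi|=1\}$ and is invariant under the maps $(y,\xi)\mapsto(y+t\xi,\xi)$; see
\cite[Theorems 5.2--5.4]{Zw}. By (\ref{eq:corebounds}) it has finite mass. Each
compact subset of $\{|\xi|=1\}$ has infinitely many disjoint images under these
maps, so the measure is zero. By (\ref{eq:grad}), $h\nabla\phi$ is bounded in
$L^2_{loc}$, so no mass escapes to $|\xi|=\infty$. It follows that $\phi\to0$ in
$L^2_{loc}$. This proves the claim, with $v_*=0$.

By (\ref{eq:corebounds}), the integral of $\Phi|\hat v|^2$ over
$\widehat M\cap\{|y|>t\}$ is at most $C\sup_{|y|>t}\Phi/\Psi$, which tends to zero
as $t\to\infty$. The claim thus yields
\begin{equation}\label{eq:const}
\int_{M_j}q|v-v_*|^2\to0 .
\end{equation}
Finally, test (\ref{eq:sys}) with a fixed Lipschitz function $\varphi$ that equals
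$1$ on $M_j$ and vanishes outside $M_j$ and the adjacent shells. The quantities
$\fa[\varphi]$, $\fb[\varphi]$ and $\fm[\varphi]$ of $\sM_\rho$ are bounded
uniformly in $\rho$. By the Cauchy--Schwarz inequality and (\ref{eq:abs}), we get
$\lambda\fm(v,\varphi)=O(1)$. So $\fm(v,\varphi)\to0$. The shells contribute
$O(\rho^{1/2})$ to $\fm(v,\varphi)$, and by (\ref{eq:const}) the core contributes
$\mu_jv_*+o(1)$. Hence $v_*=0$, and (\ref{eq:const}) is the assertion of the
lemma.\qed
\end{pf}

\section{Boundary linings and sharpness of our results}

Every ray that is longer than the diameter of $\Omega$ reaches the boundary. Each
neighbourhood of $\partial\Omega$ therefore satisfies the geometric control
condition, and Theorem~\ref{thm:main} has the following special case.

\begin{cor}
For all $\alpha,\varepsilon,h>0$ there is a regular passive medium that is
homogeneous and lossless where $\dist(x,\partial\Omega)\geq h$, has
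$\int b<\varepsilon$, and satisfies (\ref{eq:main}).
\end{cor}

The geometric assumption cannot be weakened. A region allows either every decay
rate or none.

\begin{thm}\label{thm:sharp}
For a relatively open set $D\subset\overline\Omega$, the following are equivalent:
\begin{itemize}
\item[(i)] $D$ satisfies the geometric control condition;
\item[(ii)] for every $\alpha>0$, some lining in $D$ satisfies (\ref{eq:main});
\item[(iii)] for some $\alpha>0$, some lining in $D$ satisfies (\ref{eq:main}).
\end{itemize}
\end{thm}

\begin{pf}
Only the implication from (iii) to (i) remains to be proved. Let the lining be
homogeneous and lossless outside a nonempty compact set $K\subset D$. Choose
$0\leq\vartheta\in C^\infty(\overline\Omega)$, supported in $D$ and equal to $1$
near $K$. Suppose that (i) fails. By (L2), the semigroup of
$\{\Omega;1,1,\vartheta\}$ does not decay exponentially. Its generator has no
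imaginary eigenvalue, by unique continuation. By the Gearhart--Pr\"uss theorem,
this medium has a quasimode sequence with $\Re\lambda_k=0$.

Lemma~\ref{lem:energy} shows that $v_k$ and $\nabla u_k$ tend to zero in $L^2$ on a
neighbourhood $K'$ of $K$. Also $u_k\to0$ in $L^2(\Omega)$. Let $\chi$ be smooth,
with $\chi=0$ near $K$ and $\chi=1$ outside a compact subset of $K'$. Then
$\|\chi X_k\|\to1$ and $\|(\lambda_k-\cA)\chi X_k\|\to0$, where the norm and the
generator $\cA$ are those of the lining. So its resolvent is not uniformly bounded
on $i\R$, contrary to (iii).\qed
\end{pf}

The constant in (\ref{eq:main}) must grow with $\alpha$. Suppose that
$\Omega\setminus D$ contains a ball of radius $R$. Data supported within distance
$\delta$ of its centre lose no energy before the time $R-\delta$. Hence
$C\geq e^{2\alpha R}$ for every lining in $D$.

\section{Discussion}

We have shown that overdamping puts no limit on the decay rate of a passive
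absorber, once the density and the compressibility are design parameters along with
the loss. The two parts of the lining have separate roles. The FSH layer absorbs
high frequencies and creates no slow real eigenvalue. The chains inside it remove
the finitely many slow modes that remain. Their admittance is small at all real
frequencies, which is why so little damping is needed. They act through the
analytic continuation of this admittance to the left half-plane.

The theorem is an existence result. Because the proof uses compactness and
approximation theorems, it gives no upper bound for the material contrast, for the
number of shells, or for the constant $C$ in (\ref{eq:main}), and these may be very
large. Finding their least possible growth with $\alpha$ is a natural next problem.
The Dirichlet condition on $\partial\Omega$ is used in an essential way in
Lemma~\ref{lem:w}, and we have not treated other boundary conditions.

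\end{document}
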